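\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\E}{\mathbb{E}}

\title{Optimal Trade-offs in GSP Auctions for Arbitrary Value Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bachrach, Ceppi, Kash, Key and Kurokawa found the truthful ad auction that maximizes a linear combination of revenue, welfare and clicks. They showed that it can be run with generalized second price (GSP) payments when virtual values are linear, and left the non-linear case open. We settle that case.

No GSP auction that sorts bids by fixed rank scores can reproduce the optimal outcome in general, even for identically distributed regular bidders. We give a different deterministic ranking rule that does so for all independent value distributions, regular or not. Each advertiser still pays the smallest bid that keeps its slot. The lowest symmetric Nash equilibrium has exactly the optimal allocation and prices, and almost surely every symmetric Nash equilibrium has that allocation and at least those prices. For linear scores our auction is the usual GSP auction.

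The result extends to constrained trade-offs, to a cost per impression, and to caps on the number of ads of each format. It cannot extend to arbitrary page templates: with two bidders and two templates, every GSP auction must either misallocate or misprice by an arbitrarily large factor.
\end{abstract}

\noindent\textbf{Keywords:} sponsored search; generalized second price; virtual values; symmetric Nash equilibrium; trade-offs

\section{Introduction}

A search engine that sells advertising serves three parties. It wants revenue, its advertisers want value, and its users want ads worth clicking on. Bachrach et al.~\cite[Theorem 3.1]{BCKKK} showed how to balance these interests. For regular value distributions, a weighted sum of revenue, welfare and clicks is maximized by a truthful auction that ranks each advertiser by the same weighted sum of its virtual value, its value and a constant, multiplied by its ad effect.

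Sponsored search, however, was built on the GSP payment rule, under which an advertiser pays per click the smallest bid that would keep its slot. This rule is not truthful, so the optimal design is available to a GSP platform only if it arises in equilibrium. That is known to happen when rank scores are linear in the bid~\cite{RGKK}. But virtual values are linear only for a few special distributions, such as the uniform. Bachrach et al.~\cite[Section 3.1]{BCKKK} leave open what happens otherwise, and fall back on a linear approximation to the virtual value.

Our goal in this paper is to remove the approximation while keeping the payment rule.

\subsection{Our Contribution}

We begin with our main result, Theorem~\ref{thm:main}. For arbitrary non-decreasing rank scores, which may differ between bidders and may have jumps and flat pieces, we construct a GSP auction whose lowest symmetric Nash equilibrium (SNE) has the truthful allocation and prices. Almost surely, every other SNE has the same allocation and weakly higher prices. It follows that GSP attains the optimal trade-off with no assumption of linearity, regularity or symmetry (Corollary~\ref{cor:opt}).

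We call this auction the \emph{splitting auction}. It takes one bid per advertiser and chooses the displayed ads in the usual way. It then orders them by repeatedly splitting them into an upper and a lower group. To compare two bidders it applies their scores to the price that their bids offer for \emph{additional} clicks. For linear scores this comparison is the ordinary one. In general each bid affects how the other bids are compared, and the main work is to show that the rule is nevertheless monotone and that its prices are the GSP prices. Some departure from the usual ranking is necessary: no choice of fixed rank scores works, already with three slots (Theorem~\ref{thm:fixed}).

Next, we consider constraints. Whatever revenue, welfare and click yield a Bayesian mechanism achieves, a lottery over three splitting auctions achieves at least as much of all three (Theorem~\ref{thm:constrained}).

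Finally, we ask whether the same can be done when the platform chooses among page templates. Bachrach et al.\ showed that two particular extensions of GSP behave badly there. We show that \emph{no} monotone allocation rule with GSP payments reproduces the optimal truthful outcome, even up to a constant factor in the prices (Theorem~\ref{thm:templates}). On the positive side, we implement that outcome when the templates form a matroid over common slots, and when each impression has a cost (Theorem~\ref{thm:admission}).

\subsection{Related Work}

Edelman et al.~\cite{EOS} and Varian~\cite{Varian} showed that the lowest SNE of GSP gives the VCG outcome. Aggarwal et al.~\cite{AGM} treated weighted bids. Roberts et al.~\cite{RGKK} proved the equivalence for bidder-specific linear scores, which is the most general version we know of and the one used in~\cite{BCKKK}; see also Thompson and Leyton-Brown~\cite{TLB}. For symmetric regular bidders a common reserve price suffices~\cite{ES}. Even the non-linearity created by a minimum bid is known to disturb the usual equilibrium analysis~\cite{EFMM,RGKK}. The optimal truthful auction is due to Myerson~\cite{Myerson}, and was adapted to mixed objectives in~\cite{LS,BCKKK} and to ad auctions in~\cite{IK}. We claim no novelty for the ironing step.

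Our construction uses several existing ideas. The equilibrium bids are given by the indifference condition of~\cite{EOS,Varian}, and the incremental cost per click is central to~\cite{Varian}. Charging for each increment of clicks at the moment it is secured comes from Ausubel's clinching auction~\cite{Ausubel}. Goel et al.~\cite{GMP} extended clinching to public limits on the average price, whereas for us that limit is the strategic bid. Aggarwal et al.~\cite{AFM} changed the GSP allocation rule to recover the VCG outcome under position constraints, and hybrids of GSP and truthful pricing appear in~\cite{mixed,Hummel}.

We use the general definition of GSP pricing from~\cite{BCKKK,WCN}. Negative results for particular allocation rules in richer settings are given in~\cite{BCKKK,CW}. Like most of this literature we study complete-information equilibria; GSP need not have an efficient Bayes--Nash equilibrium even for symmetric bidders~\cite{GS}.

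\section{Preliminaries}

There are $n$ bidders and $m$ slots. Our notation is as follows.
\begin{itemize}
\item $s_1>\dots>s_m>0$: the slot effects. We put $s_{m+1}=0$ and $\Delta_l=s_l-s_{l+1}$.
\item $w_i>0$: the ad effect of bidder $i$. In slot $k$ it receives $w_is_k$ clicks.
\item $t_i\in[c_i,d_i]\subset[0,\infty)$: its value per click, or type. Types are independent, with distribution functions $F_i$ and densities $f_i$ that are positive on $(c_i,d_i)$.
\item $b_i\ge0$, $x_i$ and $p_i$: its bid, allocated slot effect and price per click. Its utility is $w_ix_i(t_i-p_i)$. We drop the factor $w_i$ when discussing incentives, and call $x_ip_i$ its payment.
\item $OBJ=\alpha\,\text{revenue}+\beta\,\text{welfare}+\gamma\,\text{click yield}=\E\sum_iw_ix_i(\alpha p_i+\beta t_i+\gamma)$, where $\alpha,\beta,\gamma\ge0$.
\item $OPT$: the supremum of $OBJ$ over Bayesian incentive compatible, interim individually rational mechanisms.
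\item $\psi_i(z)=\alpha\bigl(z-(1-F_i(z))/f_i(z)\bigr)+\beta z+\gamma$.
\end{itemize}

A \emph{GSP auction} consists of an allocation rule with $x_i$ non-decreasing in $b_i$, together with the prices
\[
p_i(b)=\inf\{z\ge0: x_i(z,b_{-i})\ge x_i(b)\}.
\]

A \emph{score function} is any non-decreasing $g_i:[0,\infty)\to\mathbb R$. It is \emph{linear} if $g_i(z)=\kappa_iz-\mu_i$ with $\kappa_i>0$ and $\mu_i\ge0$, as in~\cite{RGKK}. To break ties we use the scores $G_i(z)=(g_i(z),i)$, ordered lexicographically, so that distinct bidders never have equal scores. Let $\zero=(0,\infty)$. A bid $z$ is \emph{eligible} if $G_i(z)>\zero$, that is, if $g_i(z)>0$. The bid that $i$ needs to beat a score $T$ is
\[
h_i(T)=\inf\{z\ge0:G_i(z)>T\}\in[0,\infty].
\]
The function $h_i$ is non-decreasing, and
\begin{equation}\label{eq:inverse}
G_i(z)>T\ \Rightarrow\ z\ge h_i(T),\qquad G_i(z)\le T\ \Rightarrow\ z\le h_i(T).
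\end{equation}

The \emph{truthful auction} for $g$ fills the slots with eligible bidders in order of $G_i(t_i)$ and charges Myerson's payments. Let $\tau_l$ be the $l$th highest eligible score $G_i(t_i)$, or $\zero$ if there are fewer than $l$, and put
\begin{equation}\label{eq:truthful}
Q^*_{i,k}=\sum_{l=k}^m\Delta_l\,h_i(\tau_{l+1}).
\end{equation}
If $i$ receives slot $k$, its payment is $Q^*_{i,k}$. We call these slots and prices the \emph{truthful outcome}.

Let $H_i(y)=\int_0^y\psi_i(F_i^{-1}(r))\,dr$, let $\bar H_i$ be its greatest convex minorant on $[0,1]$, and let $\bar\psi_i(z)$ be the right derivative of $\bar H_i$ at $F_i(z)$. If $\psi_i$ is non-decreasing then $\bar\psi_i=\psi_i$ almost everywhere. We call score functions \emph{optimal} if $g_i\le0$ below $c_i$ and $g_i$ has the same positive part as $w_i\bar\psi_i$ on $(c_i,d_i)$. They exist because $\bar\psi_i$ is non-decreasing and bounded above.

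\begin{lemma}[\cite{Myerson,BCKKK}]\label{lem:myerson}
The truthful auction for optimal score functions achieves $OPT$.
\end{lemma}
\begin{proof}
In any admissible mechanism $X_i(z)=\E[x_i\mid t_i=z]$ is non-decreasing. Myerson's revenue formula gives $OBJ\le\sum_iw_i\E[\psi_i(t_i)X_i(t_i)]$, with equality if the lowest types have zero utility. Integrating by parts,
\[
\E[(\bar\psi_i-\psi_i)(t_i)X_i(t_i)]=\int(H_i-\bar H_i)(F_i(z))\,dX_i(z)\ge0,
\]
with equality if $X_i$ is constant wherever $\bar\psi_i$ is. Hence $OBJ\le\E\sum_iw_i\bar\psi_i(t_i)x_i$. The stated auction meets both equality conditions and maximizes the last sum pointwise.
\end{proof}

\section{Unconstrained Optimization}\label{sec:main}

We first describe the auction. A \emph{block} consists of consecutive slots $a,\dots,e$, a set $B$ of $e-a+1$ bidders, and a \emph{base price} $q_u\in[0,b_u]$ for each $u\in B$. One should think of $u$ as having secured slot $e$ at price $q_u$. For $a\le l<e$, define
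\[
v_{u,l}=\frac{s_lb_u-s_eq_u}{s_l-s_e},\qquad Y_{u,l}=G_u(v_{u,l}).
\]
Thus $v_{u,l}$ is the most that $u$ can pay for each additional click of slot $l$ without its average price exceeding its bid. The \emph{cutoff} $C_l$ is the $(l-a+2)$th highest of the scores $Y_{u,l}$, $u\in B$. It is the highest losing score in a contest for the slots $a,\dots,l$.

\begin{definition}
The \emph{splitting auction} for $g$ proceeds as follows.
\begin{enumerate}
\item The \emph{winners} are the $m$ eligible bidders with the highest $G_i(b_i)$, or all eligible bidders if there are fewer. Let $K$ be their number. Let $R$ be the highest score of an eligible loser, or $\zero$ if there is none. The winners form a block on slots $1,\dots,K$ with base prices $h_u(R)$.
\item In a block with one bidder, that bidder receives the slot at its base price.
\item A larger block is \emph{cut} at the smallest $j$ that minimizes $C_j$. Put $T_j=C_j$. The $j-a+1$ bidders with $Y_{u,j}>T_j$ form the \emph{upper block} on slots $a,\dots,j$, with base prices $\tilde q_u$ given by
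\begin{equation}\label{eq:update}
s_j\tilde q_u=s_eq_u+(s_j-s_e)h_u(T_j).
\end{equation}
The others form the \emph{lower block} on slots $j+1,\dots,e$ and keep their base prices. Both blocks are processed recursively.
\end{enumerate}
\end{definition}

By~\eqref{eq:inverse}, $h_u(R)\le b_u$ in step 1 and $h_u(T_j)\le v_{u,j}$ in step 3. So base prices never exceed bids, as required. The auction uses $O(n\log n+m^3)$ arithmetic operations and evaluations of the $g_i$ and $h_i$.

An SNE requires that no bidder prefer another slot at the price it would be charged in place of that slot's occupant. Put $T_l=R$ for $K\le l\le m$, and define the \emph{quotes}
\begin{equation}\label{eq:quote}
Q_{i,k}=\sum_{l=k}^m\Delta_l\,h_i\bigl(\min\{T_k,\dots,T_l\}\bigr),\qquad 1\le k\le m+1.
\end{equation}
Lemma~\ref{lem:prices} shows that the occupant $i$ of slot $k$ pays $Q_{i,k}$. A \emph{symmetric Nash equilibrium} is a Nash equilibrium in which
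\begin{equation}\label{eq:envy}
s_kt_i-Q_{i,k}\le x_i(t_i-p_i)\qquad\text{for all $i$ and all $k\le m+1$.}
\end{equation}

\begin{theorem}\label{thm:main}
For any score functions $g_1,\dots,g_n$, the splitting auction has the following properties.
\begin{enumerate}
\item[(i)] It is a GSP auction.
\item[(ii)] For every type profile it has an SNE, with $b_i\le t_i$ for all $i$, that gives the truthful outcome.
\item[(iii)] For almost every type profile, every SNE gives each bidder its truthful slot and charges at least its truthful price.
\item[(iv)] If the $g_i$ are linear, it coincides at every bid vector with the GSP auction that ranks by $g_i(b_i)$, and \eqref{eq:envy} is the usual SNE condition.
\end{enumerate}
\end{theorem}

Combining this with Lemma~\ref{lem:myerson} gives the optimal trade-off. Here and below, equilibria are selected as a measurable function of the types.

\begin{corollary}\label{cor:opt}
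For all $F_1,\dots,F_n$ and all $\alpha,\beta,\gamma\ge0$, the splitting auction for optimal score functions is a deterministic GSP auction with $OBJ=OPT$ in its lowest SNE and $OBJ\ge OPT$ under every selection of SNE.
\end{corollary}

For an example, take slot effects proportional to $(21,20,10)$ and types $(9,64,7,1)$. Let $g_2(z)=\sqrt z$ and $g_i(z)=z$ for $i\ne2$. The truthful prices are $(88/21,\,25,\,1)$. Ranking by $g_i(b_i)$ cannot produce them: bidder 2 must bid at least $25$, which forces bidder 1 to pay at least $5$. In the splitting auction the equilibrium bids are $(9,\,564/21,\,4,\,1)$. The first cut separates bidder 3 at score $7$ and raises the base prices of bidders 1 and 2 to $4$ and $25$. The second separates bidder 2 at score $8$, and bidder 1 pays $88/21$.

We prove parts (i) and (iv) in Section~\ref{sec:gsp}, and parts (ii) and (iii) in Section~\ref{sec:eq}.

\subsection{Monotonicity and GSP Prices}\label{sec:gsp}

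\begin{lemma}\label{lem:basic}
Consider a block $B$ on slots $a,\dots,e$, and let $a\le j<e$.
\begin{enumerate}
\item[(a)] $Y_{u,l}$ is non-decreasing in $l$.
\item[(b)] Deleting the slots $a,\dots,j$ and any $j-a+1$ bidders does not decrease $C_l$ for any $l>j$.
\item[(c)] Suppose $B$ is cut at $j$, and let $\tilde Y$ denote scores in the upper block. For $u$ in that block and $l<j$, we have $\tilde Y_{u,l}>T_j$ if and only if $Y_{u,l}>T_j$.
\item[(d)] If $B$ is cut at $j$, all cutoffs of the upper and lower blocks are at least $T_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), write $v_{u,l}=b_u+s_e(b_u-q_u)/(s_l-s_e)$. For (b), there are $l-a+2$ bidders with $Y_{u,l}\ge C_l$, and at least $l-(j+1)+2$ of them remain.

For (c), put $\theta=h_u(T_j)$. By~\eqref{eq:update},
\[
(s_l-s_j)(\tilde v_{u,l}-\theta)=(s_l-s_e)(v_{u,l}-\theta).
\]
So $\tilde v_{u,l}$ and $v_{u,l}$ are both above $\theta$, both below it, or equal to each other. The claim follows from~\eqref{eq:inverse}.

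For the lower block, (d) follows from (b). For $l<j$, the choice of $j$ gives $C_l>T_j$, so at least $l-a+2$ bidders have $Y_{u,l}>T_j$. By (a) they are in the upper block, and by (c) they have $\tilde Y_{u,l}>T_j$.
\end{proof}

We will use the following identity, which is immediate from~\eqref{eq:quote}. Suppose $j<e\le m+1$, that $T_l\ge T_j$ for $j\le l<e$, and that either $e=m+1$ or $T_e\le T_j$. Then
\begin{equation}\label{eq:step}
Q_{u,j}=Q_{u,e}+(s_j-s_e)h_u(T_j).
\end{equation}

\begin{lemma}\label{lem:prices}
Suppose all cutoffs of a block with last slot $e$ are at least $T$. A member $u$ that finishes in slot $e$ has price $q_u$. If it finishes in slot $l<e$, then
\begin{equation}\label{eq:floor}
s_lp_u\ge s_eq_u+(s_l-s_e)h_u(T).
\end{equation}
In the full auction, all $T_l$ are at least $R$, and the occupant $u$ of slot $k$ pays $Q_{u,k}\ge s_kh_u(R)$.
\end{lemma}
\begin{proof}
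By Lemma~\ref{lem:basic}(d), every cut made within the block has cutoff at least $T$. Summing~\eqref{eq:update} over the cuts at which $u$ enters the upper block gives the first two claims.

In the initial block $Y_{u,l}\ge G_u(b_u)>R$, so all $T_l\ge R$. We show that $s_eq_u=Q_{u,e}$ in every block that arises. Initially both sides equal $s_Kh_u(R)$. When a block with last slot $e$ is cut at $j$, Lemma~\ref{lem:basic}(d) gives $T_e\le T_j\le T_l$ for $j\le l<e$. So \eqref{eq:step} applies, and it agrees with~\eqref{eq:update}.
\end{proof}

A higher bid can change the order of the cuts, and with it the base prices of other bidders. The next lemma controls this effect. By the \emph{outcome} of a bidder in a block we mean its final slot and price.

\begin{lemma}\label{lem:remove}
Let $B$ be a block on slots $a,\dots,e$, let $i\in B$ and $a\le j<e$, and let $A\subseteq B\setminus\{i\}$ have $j-a+1$ members. Suppose that
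\begin{equation}\label{eq:hyp}
Y_{u,j}\le\min_lC_l\qquad\text{for all }u\in B\setminus(A\cup\{i\}).
\end{equation}
Then either $i$ receives one of the slots $a,\dots,j$, or its outcome is the same as in the block $B\setminus A$ on slots $j+1,\dots,e$ with unchanged base prices.
\end{lemma}
\begin{proof}
We use induction on $|B|$. Suppose $B$ is cut at $k$, with cutoff $T=\min_lC_l$ and upper block $D$.

First let $k\le j$. Each $u\in D$ has $Y_{u,j}\ge Y_{u,k}>T$, so $D\subseteq A\cup\{i\}$. If $i\in D$ we are done, so assume $D\subseteq A$. If $k=j$, the lower block is $B\setminus A$ and we are again done. If $k<j$, then by Lemma~\ref{lem:basic}(d) the lower block $B\setminus D$ and the set $A\setminus D$ satisfy~\eqref{eq:hyp}. The induction hypothesis gives the claim.

Now let $k>j$. Then $C_j>T$, so at least $j-a+2$ bidders have $Y_{u,j}>T$. By~\eqref{eq:hyp} they are exactly the members of $A\cup\{i\}$. Hence $A\cup\{i\}\subseteq D$ by Lemma~\ref{lem:basic}(a).

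Consider the block $B\setminus A$. Its cutoff at $k$ is still $T$, since all deleted bidders have $Y_{u,k}>T$. By Lemma~\ref{lem:basic}(b), its cutoffs exceed $T$ for $j<l<k$ and are at least $T$ for $l>k$. So it too is cut at $k$. Its upper block is $D\setminus A$, with the same base prices as in $D$. It therefore suffices to prove the claim for $D$ and $A$. By Lemma~\ref{lem:basic}(c) and (d), the members of $D\setminus(A\cup\{i\})$ have $\tilde Y_{u,j}\le T$, and all cutoffs of $D$ are at least $T$. So \eqref{eq:hyp} holds for $D$, and the induction hypothesis applies.
\end{proof}

\begin{lemma}\label{lem:raise}
Suppose a member $i$ of a block raises its bid from $b_i$ to $b_i'$, with the base prices held fixed. Then either its outcome is unchanged, or it receives a strictly better slot at a price of at least $b_i$.
\end{lemma}
\begin{proof}
We use induction on the size of the block $B$; a block of size one is trivial. Suppose that under the old bid $B$ is cut at $j$, with cutoff $T$ and upper block $A$. The raise does not decrease any cutoff.

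If $i\in A$, then $C_j$ is unchanged. So the same cut is made with the same new base prices, and we apply the induction hypothesis to $A$.

If $i\notin A$, then \eqref{eq:hyp} holds under the new bid, and Lemma~\ref{lem:remove} leaves two possibilities. In one, the new outcome of $i$ is its outcome in $B\setminus A$ with bid $b_i'$. Its old outcome is its outcome in $B\setminus A$ with bid $b_i$, so the induction hypothesis applies. In the other, $i$ now receives a slot $l\le j$, which is strictly better, at some price $p_i'$. Under the old bid $Y_{i,l}\le Y_{i,j}\le T$, so $v_{i,l}\le h_i(T)$. By~\eqref{eq:floor},
\[
s_lp_i'\ge s_eq_i+(s_l-s_e)v_{i,l}=s_lb_i.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
If a winner $i$ changes its bid to $z$, it remains a winner exactly when $G_i(z)>R$. In that case the winners and their initial base prices are unchanged. So Lemma~\ref{lem:raise} gives monotonicity.

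Let $i$ win a slot at price $p\le b_i$. By Lemma~\ref{lem:raise}, every bid that wins this slot has price $p$, and so is at least $p$. Conversely, let $p<z<b_i$. Since $p\ge h_i(R)$, the bid $z$ wins. If it won a worse slot, Lemma~\ref{lem:raise} would give $p\ge z$. Hence $p$ is the infimum of the bids that keep the slot.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
For linear scores and $T\ge\zero$, the number $g_u(h_u(T))$ is the first coordinate of $T$. By~\eqref{eq:update} and induction, $g_u(q_u)$ is therefore the same for all members of a block. Since
\[
g_u(v_{u,l})=\frac{s_lg_u(b_u)-s_eg_u(q_u)}{s_l-s_e},
\]
every cut respects the order of the $G_u(b_u)$. So the allocation is the usual one, and by (i) so are the prices. Similarly $g_i(Q_{i,k}/s_k)$ does not depend on $i$. Thus $Q_{i,k}/s_k$ is the bid that $i$ needs to match the score that prices slot $k$, and \eqref{eq:envy} is the condition of~\cite{RGKK}.
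\end{proof}

\subsection{Equilibria}\label{sec:eq}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Name the truthful winners $1,\dots,K$ in slot order, keeping the original tie-breaking. Bidder $1$ and the truthful losers bid their types. Bidder $u\in\{2,\dots,K\}$ bids
\[
b_u=\frac{\Delta_{u-1}t_u+Q^*_{u,u}}{s_{u-1}}.
\]
This is a weighted average of $t_u$ and the numbers $h_u(\tau_{l+1})\le t_u$ with $l\ge u$, so $b_u\le t_u$. We use the following observation twice.
\begin{itemize}
\item[$(*)$] Suppose $G_u(t_u)>T$, and $z$ is a weighted average of $t_u$, with positive weight, and of numbers that are at least $h_u(T)$. Then $G_u(z)>T$.
\end{itemize}
Indeed, either $z>h_u(T)$ or $z=t_u$.

\medskip\noindent\emph{The outcome.} By $(*)$, $G_u(b_u)>\tau_{K+1}$ for all $u\le K$. So the winners are $1,\dots,K$ and $R=\tau_{K+1}$. We show by downward induction on $e$ that the auction reaches the block $\{1,\dots,e\}$ on slots $1,\dots,e$, with $s_eq_u=Q^*_{u,e}$. This holds for $e=K$. With these base prices, for $2\le u\le e$,
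\[
(s_{u-1}-s_e)\,v_{u,u-1}=\Delta_{u-1}t_u+\sum_{l=u}^{e-1}\Delta_lh_u(\tau_{l+1}).
\]
Also $v_{1,l}\ge t_1$. So for $e\ge2$, observation $(*)$ and Lemma~\ref{lem:basic}(a) give
\begin{equation}\label{eq:path}
Y_{e,e-1}=\tau_e,\qquad Y_{u,l}>\tau_e\quad\text{whenever $u<e$ and $u\le l+1$.}
\end{equation}
Hence $C_{e-1}=\tau_e$ and $C_l>\tau_e$ for $l<e-1$. The cut separates bidder $e$ with $T_{e-1}=\tau_e$, and \eqref{eq:update} completes the induction.

We conclude that the outcome is truthful and that $Q=Q^*$. Now
\[
s_kt_i-Q^*_{i,k}=\sum_{l=k}^m\Delta_l\bigl(t_i-h_i(\tau_{l+1})\bigr).
\]
For a winner $i$, the terms with $l\ge i$ are non-negative and the others are non-positive. For a loser all are non-positive. This proves~\eqref{eq:envy}. In particular, no bidder gains by a deviation that loses. Three kinds of winning deviation remain.

\medskip\noindent\emph{A loser $i$ becomes a winner.} The new value $R'$ of $R$ is at least $G_i(t_i)$. This is because either $K=m$ and a winner is displaced, or $K<m$ and $t_i$ is ineligible. By Lemma~\ref{lem:prices} the price is at least $h_i(R')\ge t_i$.

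\medskip\noindent\emph{A winner $i$ raises its bid.} It was in the upper block of the cuts at $K-1,\dots,i$, so these cuts are unchanged. The auction reaches the block $\{1,\dots,i\}$, whose cutoffs are still at least $\tau_i$. If $i$ stays in slot $i$, its price is unchanged. Since $h_i(\tau_i)\ge t_i$, inequality~\eqref{eq:floor} shows that it pays at least $Q^*_{i,i}+(s_l-s_i)t_i$ for a slot $l<i$. So it does not gain.

\medskip\noindent\emph{A winner $i$ lowers its bid and still wins.} List the other winners in order as $o_1,\dots,o_{K-1}$. Call a block on slots $a,\dots,e$ \emph{standard} if $e\ge i$, its members are $i,o_a,\dots,o_{e-1}$, and $s_eq_u=Q^*_{u,e}$ for each member. The initial block is standard.

Consider a standard block with $e>i$ and $e>a$. It contains $o_{e-1}=e$, and \eqref{eq:path} holds for its members other than $i$. Its least cutoff is thus at most $C_{e-1}\le\tau_e$. If it is cut at $j<e-1$, then by~\eqref{eq:path} the upper block is $\{o_a,\dots,o_j\}$. If it is cut at $e-1$, then either the lower block is $\{i\}$, or the lower block is $\{e\}$ and the cutoff is $\tau_e$. In each case the new block containing $i$ is standard.

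So $i$ reaches a standard block with $a=e$ or $e=i$. In both cases it finishes in slot $e$, in the second because monotonicity excludes a better slot. It pays $Q^*_{i,e}$, and by~\eqref{eq:envy} it does not gain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Call a type profile \emph{generic} if $t_u>0$ and $t_u\ne h_u(\zero)$ for all $u$, and if, for all $r\ne u$, the function $z\mapsto h_u(G_r(z))$ is continuous at $t_r$ and its value there differs from $t_u$. These functions are monotone, and the types are independent and atomless, so almost every profile is generic. For a generic profile, any score $T$, and $r\ne u$,
\begin{equation}\label{eq:transfer}
t_r\le h_r(T)\quad\Rightarrow\quad h_u(G_r(t_r))\le h_u(T).
\end{equation}
To see this, note that $G_r(z)\le T$ for all $z<t_r$, and let $z$ increase to $t_r$.

Take any SNE, and name its winners $1,\dots,K$ in slot order. For a winner $k$, let $e$ be the first index after $k$ with $T_e<T_k$, or $m+1$ if there is none. Bidder $k$ does not envy slot $e$, so \eqref{eq:step} gives
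\begin{equation}\label{eq:lower}
t_k\ge h_k(T_k).
\end{equation}
For a winner $r=k+1$, comparing terms in~\eqref{eq:quote} gives $Q_{r,k}\le Q_{r,k+1}+\Delta_kh_r(T_k)$. This bidder does not envy slot $k$, and no loser envies slot $m$. Hence
\begin{equation}\label{eq:upper}
t_{k+1}\le h_{k+1}(T_k)\quad(k<K),\qquad t_r\le h_r(R)\quad(r\text{ a loser}).
\end{equation}

Let $r=k+1$ if $k<K$, and let $r$ be any loser if $k=K$. By \eqref{eq:transfer}--\eqref{eq:upper}, $t_k\ge h_k(G_r(t_r))$. Genericity makes this strict, so $G_k(t_k)>G_r(t_r)$. In the same way, \eqref{eq:lower} shows that the winners' types are eligible. If $K<m$, then $R=\zero$, and \eqref{eq:upper} shows that the losers' types are not. So the allocation is the truthful one.

Finally, \eqref{eq:transfer}, \eqref{eq:upper} and $R\ge\zero$ give $h_k(T_\nu)\ge h_k(\tau_{\nu+1})\ge h_k(\tau_{l+1})$ for each winner $k$ and $k\le\nu\le l\le m$. Comparing \eqref{eq:quote} with \eqref{eq:truthful}, we get $Q_{k,k}\ge Q^*_{k,k}$.
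\end{proof}

\subsection{Implications for Fixed Rank Scores}

A \emph{fixed-score} GSP auction sorts the eligible bids by some score functions. We allow these to differ from $g$, and to depend on the distributions and the slot effects. The next theorem shows that this freedom does not overcome non-linearity.

\begin{theorem}\label{thm:fixed}
Let $n=4$. Suppose each $g_i$ maps an open subinterval of $[c_i,d_i]$ continuously and strictly increasingly onto a common interval $I\subset(0,\infty)$, and that $h_2$ is not an affine function of $h_1$ on $I$. Let the slot effects be proportional to $(2+\epsilon,2,1)$, with $\epsilon>0$ sufficiently small. Then for every fixed-score GSP auction there is a nonempty open set of type profiles at which no bid vector gives the truthful outcome for $g$.
\end{theorem}
\begin{proof}
On $I$ we may ignore tie-breaking and write $h_i=g_i^{-1}$. A continuous function that preserves midpoints is affine. So there are $y<y'$ in $I$ for which the two numbers
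\[
\eta_i=g_i\bigl(\tfrac12h_i(y)+\tfrac12h_i(y')\bigr),\qquad i=1,2,
\]
differ. By symmetry assume $\eta_1<\eta_2$. Consider two profiles with all scores in $I$.
\begin{itemize}
\item In $t$ the order is $1,2,3,4$, and bidders 3 and 4 have scores $y'$ and $y$. By~\eqref{eq:truthful}, the truthful prices satisfy $p_2=h_2(\eta_2)$ and $p_1\to h_1(\eta_1)$ as $\epsilon\to0$.
\item In $t'$ the order is $2,1,3,4$, and all scores lie in a closed interval $J\subset(\eta_1,\eta_2)$. The truthful prices satisfy $p_i'\in h_i(J)$ for $i=1,2$.
\end{itemize}
For small $\epsilon$ we have $p_1<p_1'$ and $p_2'<p_2$.

Suppose bids $b$ and $b'$ give these two outcomes. Since $b_1'\ge p_1'>p_1$, bidder 1 wins the top slot against $b_{-1}$ by bidding $b_1'$. So its bid $b_1'$ outranks bidder 2's bid $b_2$. Since $b_2\ge p_2>p_2'$, the same reasoning shows that $b_2$ outranks $b_1'$, a contradiction. The argument applies to every pair of profiles from small neighborhoods of $t$ and $t'$, so the auction fails throughout one of them.
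\end{proof}

The hypothesis holds in very simple cases. Take the revenue objective, and let all types have density $2z$ on $[0,1]$, which has an increasing hazard rate. Then $h_i(y)=\bigl(y+\sqrt{y^2+3w_i^2}\bigr)/(3w_i)$ on $I=(0,\min_iw_i)$, and $h_i''(y)=w_i(y^2+3w_i^2)^{-3/2}$. If $w_1\ne w_2$, the ratio $h_2''/h_1''$ is not constant, so the theorem applies.

\section{Constrained Optimization}\label{sec:constrained}

A platform may prefer to maximize one measure subject to lower bounds on the others. Bachrach et al.~\cite[Section 4]{BCKKK} reduce such problems to linear objectives by duality. Since Theorem~\ref{thm:main} covers all score functions, it covers the whole Pareto surface, with no constraint qualification.

\begin{theorem}\label{thm:constrained}
For every Bayesian incentive compatible, interim individually rational mechanism there is a lottery over at most three splitting auctions, drawn and announced before bidding, whose revenue, welfare and click yield are each at least as large under every selection of SNE.
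\end{theorem}

The proof is in Appendix~\ref{app}. In particular, suppose the objective is non-decreasing in the three measures, and the constraints are lower bounds on non-decreasing functions of them. Then any value that a mechanism achieves subject to the constraints is matched or exceeded with GSP payments.

\section{GSP Auctions with Templates}

A \emph{template} is a layout of the page, with its own slots and slot effects. When the platform chooses among templates, the optimal truthful auction still maximizes $\sum_iw_i\bar\psi_i(t_i)x_i$, by the proof of Lemma~\ref{lem:myerson}; compare~\cite[Section 6]{BCKKK}. In view of Section~\ref{sec:main}, one might hope that a suitable allocation rule always lets GSP reproduce its outcome.

\subsection{An Obstruction for Every Allocation Rule}

This fails for welfare maximization with a single class of ads. The obstruction does not depend on the equilibrium concept.

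\begin{theorem}\label{thm:templates}
For every $M\ge1$ there is a welfare maximization instance with two bidders and two templates such that the following holds. For every GSP auction there is a nonempty open set of type profiles at which no bid vector gives the optimal allocation with both prices within a factor $M$ of the truthful prices.
\end{theorem}
\begin{proof}
Fix $0<\delta<1/(4M^2)$, and use the following instance.
\begin{itemize}
\item Bidders: two, with $w_i=1$ and types uniform on $[0,2]$.
\item Templates: one slot of effect $1$, or two slots of effects $1-\delta$ and $1-2\delta$.
\end{itemize}
At $t=(1,2\delta)$ and $t'=(2\delta,1)$ the second template is uniquely optimal, with the higher type on top. The truthful (VCG) prices per click of its top and bottom slots are
\[
\pi_{\mathrm{top}}=\frac{4\delta^2}{1-\delta},\qquad\pi_{\mathrm{bot}}=\frac{\delta}{1-2\delta}>M^2\pi_{\mathrm{top}}.
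\]
Suppose bids $b$ and $b'$ give the optimal allocations at $t$ and $t'$, with prices within a factor $M$ of these. Then
\[
p_1(b)\le M\pi_{\mathrm{top}}<\pi_{\mathrm{bot}}/M\le p_1(b')\le b_1',
\]
and likewise $p_2(b')<b_2$. By the definition of GSP prices, both bidders receive at least $1-\delta$ at the bid vector $(b_1',b_2)$. But the total slot effect is at most $2-3\delta$, even for a lottery over templates. This is a contradiction. The strict inequalities persist near $t$ and $t'$, so the auction fails throughout a neighborhood of one of them.
\end{proof}

\subsection{Positive Results for Common Slots}

The example relies on slot effects that change with the template. We now let the slot effects be common, so that a template only determines which ads appear.

\begin{definition}
An \emph{admission rule} assigns to each $b$ a set $W$ of at most $m$ bidders, and thresholds $\rho_i$ with $\zero\le\rho_i<G_i(b_i)$ for $i\in W$. It is \emph{stable} if the following holds whenever some $i\in W$ changes its bid to $z$. If $G_i(z)>\rho_i$, then $W$ and all thresholds are unchanged. Otherwise $i$ is no longer admitted.
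\end{definition}

\begin{theorem}\label{thm:admission}
Fix a stable admission rule, and consider the truthful auction that places the admitted bidders in the top slots in order of score. There is a deterministic GSP auction that, for every type profile, has a Nash equilibrium with $b_i\le t_i$ giving the same slots and prices.
\end{theorem}
\begin{proof}
Given the bids, compute $W$ and the thresholds. Let $\hat g_i(z)=g_i(z)$ if $G_i(z)>\rho_i$, and $\hat g_i(z)=-1$ otherwise. These are score functions. Run the splitting auction for $\hat g$ on the bidders in $W$.

By stability, the outcome of an admitted bidder, as a function of its own bid, is the same as in this splitting auction with $W$ and $\hat g$ held fixed. So we have a GSP auction by Theorem~\ref{thm:main}(i). For the same reason, the target outcome at $t$ is the truthful outcome for the $W$ and $\hat g$ computed from $t$.

Let the members of this $W$ bid as in Theorem~\ref{thm:main}(ii), and let the others bid their types. Changing the bids one at a time shows that $W$ and the thresholds are unchanged. So we obtain the target outcome, and no admitted bidder gains by deviating. Suppose another bidder $i$ deviates and is admitted with threshold $\rho_i'$. Then $G_i(t_i)\le\rho_i'$, since otherwise it would remain admitted on returning to $t_i$. By Lemma~\ref{lem:prices} its price is at least $h_i(\rho_i')\ge t_i$.
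\end{proof}

With optimal score functions, this implements the optimal auction in the following two settings.

\paragraph{Caps on ad formats.} Suppose the sets of ads that may appear together, in any order, are the independent sets of a matroid of rank at most $m$. An example is a cap on the number of ads of each class. Let $W$ be the greedy basis of the eligible bidders. For every $k$ it maximizes the total of the $k$ highest values $g_i(b_i)$ in the set, so ordering it by score is optimal.

Let $\rho_i$ be the largest of $\zero$ and the scores of those $u\notin W$ for which $(W\setminus\{i\})\cup\{u\}$ is independent. By the exchange criterion for optimal bases, $W$ remains the greedy basis as long as each member beats its threshold. A member that fails to do so is either ineligible or the lowest element of a circuit, and is dropped. So the rule is stable.

\paragraph{A cost per impression.} A limit on the expected number of ads leads, through its multiplier $\lambda\ge0$, to the objective $OBJ-\lambda\,\E[\text{number of ads}]$. Bachrach et al.\ treat this for a single slot. With many slots it is optimal to show the top $K$ bidders, where $K$ is the number of $k\le m$ for which the $k$th highest value $g_i(b_i)$ exceeds $\lambda/s_k$.

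Give each of them as threshold the larger of $(\lambda/s_K,\infty)$ and the $(K+1)$th highest score, if there is one. A member that stays above it changes neither $W$ nor the threshold. A member that does not either falls out of the top $K$, in which case $K$ does not increase, or is ranked $K$th and fails the test for that slot. So this rule is stable as well.

\section{Discussion}

In the standard position model, GSP payments impose no loss on a platform that trades off revenue, welfare and clicks. The earlier need for linear virtual values came from sorting by fixed scores, and it disappears when scores are applied to incremental prices. With general templates the obstruction lies in the payment rule itself.

Two questions remain. First, for non-linear scores the splitting auction uses the slot effects, which ordinary GSP does not need to know. How sensitive is it to errors in them? Second, Theorem~\ref{thm:templates} rules out the truthful prices, but not the optimal allocation at other prices. Is there, for every set of templates, a GSP auction that fills the chosen template whenever enough bids are eligible and has an equilibrium with the optimal allocation?

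\begin{thebibliography}{99}\small
\bibitem{AFM} G. Aggarwal, J. Feldman and S. Muthukrishnan. Bidding to the top: VCG and equilibria of position-based auctions. \emph{WAOA}, 2006. arXiv:cs/0607117.
\bibitem{AGM} G. Aggarwal, A. Goel and R. Motwani. Truthful auctions for pricing search keywords. \emph{EC}, 2006.
\bibitem{Ausubel} L. M. Ausubel. An efficient ascending-bid auction for multiple objects. \emph{American Economic Review} 94(5), 2004.
\bibitem{mixed} Y. Bachrach, S. Ceppi, I. A. Kash, P. Key and M. R. Khani. Mechanism design for mixed bidders. \emph{WWW}, 2016.
\bibitem{BCKKK} Y. Bachrach, S. Ceppi, I. A. Kash, P. Key and D. Kurokawa. Optimising trade-offs among stakeholders in ad auctions. \emph{EC}, 2014. arXiv:1404.5127.
\bibitem{CW} R. Cavallo and C. A. Wilkens. GSP with general independent click-through-rates. \emph{WINE}, 2014.
\bibitem{EOS} B. Edelman, M. Ostrovsky and M. Schwarz. Internet advertising and the generalized second-price auction: Selling billions of dollars worth of keywords. \emph{American Economic Review} 97(1), 2007.
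\bibitem{ES} B. Edelman and M. Schwarz. Optimal auction design and equilibrium selection in sponsored search auctions. \emph{American Economic Review} 100(2), 2010.
\bibitem{EFMM} E. Even-Dar, J. Feldman, Y. Mansour and S. Muthukrishnan. Position auctions with bidder-specific minimum prices. \emph{WINE}, 2008.
\bibitem{GMP} G. Goel, V. Mirrokni and R. Paes Leme. Clinching auctions beyond hard budget constraints. \emph{EC}, 2014. arXiv:1404.5000.
\bibitem{GS} R. Gomes and K. Sweeney. Bayes--Nash equilibria of the generalized second-price auction. \emph{Games and Economic Behavior} 86, 2014.
\bibitem{Hummel} P. Hummel. Hybrid mechanisms for Vickrey--Clarke--Groves and generalized second-price bids. \emph{International Journal of Game Theory} 47, 2018.
\bibitem{IK} G. Iyengar and A. Kumar. Characterizing optimal adword auctions. arXiv:cs/0611063, 2006.
\bibitem{LS} A. Likhodedov and T. Sandholm. Auction mechanism for optimally trading off revenue and efficiency. \emph{EC}, 2003.
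\bibitem{Myerson} R. B. Myerson. Optimal auction design. \emph{Mathematics of Operations Research} 6(1), 1981.
\bibitem{RGKK} B. Roberts, D. Gunawardena, I. A. Kash and P. Key. Ranking and tradeoffs in sponsored search auctions. \emph{EC}, 2013. arXiv:1304.7642.
\bibitem{TLB} D. R. M. Thompson and K. Leyton-Brown. Revenue optimization in the generalized second-price auction. \emph{EC}, 2013.
\bibitem{Varian} H. R. Varian. Position auctions. \emph{International Journal of Industrial Organization} 25(6), 2007.
\bibitem{WCN} C. A. Wilkens, R. Cavallo and R. Niazadeh. GSP: The Cinderella of mechanism design. \emph{WWW}, 2017. arXiv:1701.05946.
\end{thebibliography}

\appendix
\section{Proof of Theorem~\ref{thm:constrained}}\label{app}

Let $P\subset\mathbb R^3$ be the set of vectors (revenue, welfare, click yield) of the truthful auctions for score functions with $g_i\le0$ below $c_i$.

\begin{lemma}\label{lem:compact}
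The set $P$ is compact.
\end{lemma}
\begin{proof}
Given such score functions, let $r_i=\min\{h_i(\zero),d_i\}\in[c_i,d_i]$, and for $z\in[c_i,d_i]$ put
\[
\sigma_i(z)=F_i(z)+\sum_{u\ne i}\Pr[G_u(t_u)<G_i(z)]\in[0,n].
\]
If $i\ne u$ and $G_i(z)>G_u(z')$, then $\Pr[G_u(t_u)<G_i(z)]\ge F_u(z')$ and $F_i(z)\ge\Pr[G_i(t_i)<G_u(z')]$. Comparing the remaining terms directly gives $\sigma_i(z)\ge\sigma_u(z')$. Since $\sigma_i-F_i$ is non-decreasing, $\sigma_i$ is strictly increasing, and the $\sigma_i(t_i)$ are almost surely distinct. So, almost surely, the auction ranks the bidders with $t_i>r_i$ by $\sigma_i(t_i)$.

Take any sequence of such auctions. By Helly's selection theorem, the $r_i$ converge and the $\sigma_i$ converge pointwise along a subsequence. In the limit $\sigma_i-F_i$ is still non-decreasing, so ties still have probability zero. Using the limits, define score functions equal to $-1$ for $z\le r_i$ and to $1+\sigma_i(\min\{z,d_i\})$ for $z>r_i$. The allocations converge almost surely to the allocation for these functions. Each of the three measures has the form $\E\sum_iw_i\psi_i(t_i)x_i$ for a suitable choice of $\alpha,\beta,\gamma$, and $\psi_i(t_i)$ is integrable. So they converge by dominated convergence.
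\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constrained}]
Let $y$ be the vector of the given mechanism. By Lemma~\ref{lem:myerson},
\[
\omega\cdot y\le\max_{y'\in P}\omega\cdot y'\qquad\text{for every }\omega=(\alpha,\beta,\gamma)\ge0.
\]
By Lemma~\ref{lem:compact}, the convex set $\operatorname{conv}(P)-\mathbb R^3_{\ge0}$ is closed. A hyperplane separating $y$ from it would have a non-negative normal, so $y$ belongs to it. Hence some $y^*\in\operatorname{conv}(P)$ satisfies $y^*\ge y$.

By increasing its first coordinate as far as possible, we may take $y^*$ on the boundary of $\operatorname{conv}(P)$. Carath\'eodory's theorem, applied in a supporting plane, writes $y^*$ as a convex combination of at most three points of $P$. Run the corresponding splitting auctions with these probabilities. By Theorem~\ref{thm:main}, SNE exist, and every selection of them has the welfare and click yield of $y^*$ and at least its revenue.
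\end{proof}

\end{document}
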